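\documentclass[preprint,11pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{{\mathbb Z}}
\journal{}

\begin{document}
\begin{frontmatter}

\title{A short proof of the characterization of Sturmian words\\ by abelian returns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Puzynina and Zamboni showed that a binary recurrent infinite word is Sturmian
exactly when each of its factors has two or three abelian returns, and that the
same is true for semi-abelian returns. Their proof that the condition is
sufficient rests on a long case analysis. We give a short elementary proof of
both characterizations, with no assumption of aperiodicity. It uses only the
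classical descriptions of Sturmian words by balance and by rotations.
\end{abstract}

\end{frontmatter}

\section{Introduction}

An infinite word is \emph{Sturmian} if it has exactly $n+1$ factors of length
$n$ for every $n$. These words go back to Morse and Hedlund \cite{MH}. They are
the balanced binary words that are not ultimately periodic, and they are also the
codings of irrational rotations; see \cite[Chapter 2]{Lo}.

Another description uses return words, that is, the words read between
consecutive occurrences of a factor \cite{Du}. Vuillon \cite{Vu} proved that a
binary recurrent word is Sturmian exactly when every factor has two return words.
Puzynina and Zamboni \cite{PZ} considered instead the words read between
consecutive occurrences of an abelian class. These are the \emph{semi-abelian
returns} to the class. Counted up to abelian equivalence, they are its
\emph{abelian returns}. The main results of \cite{PZ} are the following.

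\begin{theorem}[\cite{PZ}]\label{main}
For a binary recurrent infinite word, being Sturmian is equivalent to every
factor having two or three abelian returns.
\end{theorem}

\begin{theorem}[\cite{PZ}]\label{semi}
For a binary recurrent infinite word, being Sturmian is equivalent to every
factor having two or three semi-abelian returns.
\end{theorem}

The necessity of these conditions is by now well understood. Abelian returns were
studied through rotations by Rigo, Salimov and Vandomme \cite{RSV}, and related
to the three gap theorem by Rampersad, Rigo and Salimov \cite{RRS}. Mas\'akov\'a
and Pelantov\'a \cite{MP} showed that the returns to a class lie in a set of the
form $\{R,R',RR'\}$. See also the survey \cite{FP}.

The difficult direction is the sufficiency, and we know of no proof of it other
than the one in \cite{PZ}. There, showing that $00$ and $11$ cannot both occur
takes four cases and ten subcases, with tables of possible returns. Further
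arguments then give the lengths of the runs, $2$-balance, and finally balance.

We prove the sufficiency in four short lemmas. From \cite{PZ} we keep the idea of
treating both theorems under one hypothesis, and the general plan of determining
the runs before proving balance. The simplification comes from the choice of
classes. The class formed by a shortest run of each letter leaves only two
possible patterns of runs. The first pattern is excluded by the classes of $001$
and $011$. These also appear in \cite{PZ}, but we need only the lengths of their
returns. In the second pattern, unless the runs are those of a Sturmian word, we
find three returns in the sequence of runs and create a fourth by adding or
deleting one letter. One more class then gives balance directly. No result on
return words, abelian or ordinary, is assumed.

Section 2 fixes the notation, and Section 3 contains two lemmas for recognizing
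classes with a single return. Section 4 proves the necessity, for which we claim
no novelty. Section 5 proves the sufficiency, and Section 6 deduces the two
theorems.

\section{Preliminaries}

\subsection{Sturmian words and recurrence}

Our words are over $\{0,1\}$ unless stated otherwise. We write
$w[i,j)=w_i\cdots w_{j-1}$, and $|x|_e$ for the number of letters $e$ in $x$. A
\emph{run} of $w$ is a maximal block of equal consecutive letters of $w$. The
word $w$ is \emph{balanced} if $\bigl||x|_1-|y|_1\bigr|\le1$ for all factors
$x,y$ of the same length. We use two classical facts (\cite{MH}; see
\cite[Section 2.1]{Lo}).

\begin{itemize}
\item[(S1)] A binary infinite word is Sturmian if and only if it is balanced and
not ultimately periodic.
\item[(S2)] Every Sturmian word has the same factors as the word
$\bigl(\lfloor(i+1)\alpha\rfloor-\lfloor i\alpha\rfloor\bigr)_{i\in\Z}$ for some
irrational $\alpha\in(0,1)$.
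\end{itemize}

A word is \emph{recurrent} if every factor occurs infinitely often. In such a
word, every factor extends to a factor that contains any given prefix on both
sides of it. Iterating this with longer and longer prefixes gives a word indexed
by $\Z$ with the same factors, each occurring infinitely often in both
directions. Balance and the returns defined below depend only on the set of
factors. \emph{We therefore work with two-sided recurrent words of this kind.}

\subsection{Abelian and semi-abelian returns}

Two words are \emph{abelian equivalent} if each letter appears in them equally
often. A \emph{class} of $w$ is the set of factors of $w$ abelian equivalent to a
given nonempty factor. A class $C$ of words of length $n$ \emph{occurs at} $i$ if
$w[i,i+n)\in C$. If $i<i'$ are consecutive occurrences of $C$, then $w[i,i')$ is
a \emph{semi-abelian return} to $C$, or simply a \emph{return}. The
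\emph{abelian returns} are the returns taken up to abelian equivalence. The
returns to a factor are by definition those to its class. A return is
\emph{long} if it has at least two letters.

If $C$ occurs at $i$, then it occurs at $i+1$ exactly when $w_i=w_{i+n}$. This
has two consequences.

\begin{itemize}
\item[(R1)] A letter $e$ is a return to $C$ if and only if $w$ has a factor $exe$
with $ex\in C$.
\item[(R2)] If $C$ has no long return, then it occurs at every position, and $n$
is a period of $w$.
\end{itemize}

\begin{example}\label{ex}
Let $C$ be the class of $011$. A factor $0110$ gives the return $0$. In $110011$
and in $10101$ the class $C$ occurs only as a prefix and as a suffix, so these
factors give the returns $110$ and $10$.
\end{example}

\section{Returns and periodicity}

We say that a class \emph{occurs once per period} if its occurrences form a set
$i+q\Z$, where $q$ is a period of $w$. Such a class has the single return
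$w[i,i+q)$. The next two lemmas will supply classes of this kind.

\begin{lemma}\label{marker}
Suppose that all runs of zeros in $w$ have length at least $a$, and all runs of
ones have length at most $d$. If $z=1^d(0^a1^d)^j$ is a factor of $w$, where
$j\ge0$, then $z$ is the only factor in its class.
\end{lemma}

\begin{proof}
A factor with $(j+1)d$ ones meets at least $j+1$ runs of ones, and contains the
runs of zeros between them. If it has only $ja$ zeros, then there are exactly $j$
such runs, each of length $a$, and no other zeros. Each of the $j+1$ runs of ones
must then contribute $d$ letters.
\end{proof}

The second lemma is a standard count.

\begin{lemma}\label{periodic}
In a nonconstant periodic balanced word, some class occurs once per period.
\end{lemma}

\begin{proof}
Let $q\ge2$ be the least period, and let $p=|w[0,q)|_1$. For $n\ge1$, write
$np=tq+r$ with $0\le r<q$. The $q$ numbers $|w[i,i+n)|_1$, $0\le i<q$, have sum
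$np$ and differ by at most $1$. So $r$ of them equal $t+1$ and the others equal
$t$. If $r=0$, then $n$ is a period by (R2). Thus $r\ne0$ for $0<n<q$, which
means that $\gcd(p,q)=1$. Choose $n$ with $r=1$. The class of length $n$ with
$t+1$ ones occurs once per period.
\end{proof}

\section{Returns in Sturmian words: the necessity}

We use the description of returns as itineraries \cite{RSV,MP}, together with the
usual count of the discontinuities of a first return map \cite{Ke}.

\begin{proposition}\label{necessity}
Every class of a Sturmian word has at most three semi-abelian returns and at
least two abelian returns.
\end{proposition}

\begin{proof}
Take $w$ as in (S2), and let $T$ be the rotation by $\alpha$ of the circle
$[0,1)$. Give a point the label $1$ if it lies in $[1-\alpha,1)$, and the label
$0$ otherwise. Then $w_i$ is the label of the fractional part $\{i\alpha\}$.
Since $|w[i,i+n)|_1=\lfloor\{i\alpha\}+n\alpha\rfloor$, a given class of length
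$n$ occurs at $i$ exactly when $\{i\alpha\}\in J$, where $J$ is $[0,\beta)$ or
$[\beta,1)$ and $\beta=1-\{n\alpha\}$.

For $x\in J$, let $r(x)\ge1$ be the first return time to $J$, and let $W(x)$ be
the word formed by the labels of $x,Tx,\dots,T^{r(x)-1}x$. Every return to the
class is a value of $W$. All our intervals are closed on the left and open on the
right, so $W$ is constant on a right neighbourhood of each point. Since
$T(1-\alpha)=0$, it is constant on a full neighbourhood of an interior point $x$
of $J$ unless $T^jx=y$ for some $y\in\{0,\beta\}$ and $1\le j\le r(x)$. In that
event $x$ is the first of the points $T^{-1}y,T^{-2}y,\dots$ to lie in $J$. So
there are at most two exceptional points, and $W$ takes at most three values.

If all returns were abelian equivalent, the frequency of ones in $w$ would be
rational. But this frequency is $\alpha$.
\end{proof}

\section{Proof of the sufficiency}

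As in \cite{PZ}, we work under the hypothesis
\begin{itemize}
\item[(H)] every class has at most three abelian returns and at least two
semi-abelian returns.
\end{itemize}

\begin{proposition}\label{sufficiency}
A binary recurrent infinite word satisfying {\rm(H)} is Sturmian.
\end{proposition}

Throughout this section $w$ is a two-sided recurrent binary word satisfying (H).
Three consequences of (H) are immediate.
\begin{itemize}
\item[(H1)] If both letters are returns to a class, then all its long returns are
abelian equivalent.
\item[(H2)] Every class occurs with bounded gaps.
\item[(H3)] No class occurs once per period.
\end{itemize}
By (H3) both letters occur, and so all runs are finite. Let $a$ and $b$ be the
least lengths of a run of zeros and of a run of ones.

\begin{lemma}\label{runs}
Up to exchanging the letters, one of the following holds.
\begin{itemize}
\item[\rm(I)] The runs of zeros have exactly the lengths $a$ and $2a$, and the
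runs of ones have exactly the lengths $b$ and $2b$.
\item[\rm(II)] The runs of zeros have exactly two lengths $a<c$, and all runs of
ones have length $b$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $C$ be the class of $0^a1^b$. A run $0^c$ lies in a factor $1^b0^c1^b$, in
which $C$ occurs as a prefix and as a suffix. For $c=a$ this gives the return
$1$, by (R1). For $c>a$ there is no occurrence in between: an intermediate factor
of length $a+b$ either contains $0^c$ or has fewer than $b$ ones. This gives the
long return $1^b0^{c-a}$. Symmetrically, $0$ is a return, and each run $1^d$ with
$d>b$ gives the long return $0^a1^{d-b}$.

By (H1) all these long returns are abelian equivalent. So each letter has at most
two run lengths, and if both have two, then $c=2a$ and $d=2b$. If both had only
one, the class of $1^b$ would occur once per period.
\end{proof}

\begin{lemma}\label{caseI}
Case {\rm(I)} is impossible.
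\end{lemma}

\begin{proof}
\emph{Step 1: reduction to $a=b=1$.} Write $w=\tau(w')$, where $\tau(0)=0^a$ and
$\tau(1)=1^b$, and let $x$ be a factor of $w'$. Starting from a boundary between
two blocks $\tau(\cdot)$, count zeros modulo $a$ and ones modulo $b$. The count
is $(0,0)$ at every boundary. It is $(r,0)$ or $(0,r)$ after $r$ letters inside a
block $\tau(0)$ or $\tau(1)$, respectively.

An occurrence of the class of $\tau(x)$ has the same count at its two ends. If
both ends are boundaries, it comes from an occurrence of the class of $x$.
Otherwise the ends lie at the same place inside two copies of a block $\tau(e)$,
and the occurrence slides to the boundaries on either side without leaving its
class. Such slides correspond exactly to the returns $e$ to $x$. Hence the
returns to $\tau(x)$ are the letters that are returns to $x$, together with the
images under $\tau$ of the long returns to $x$. So $w'$ satisfies (H), and we may
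assume $a=b=1$.

Now $1001$, $0110$, $010$ and $101$ are factors, while $000$ and $111$ are not.
Thus
\[
h_i=w_i+w_{i+1}+w_{i+2}\in\{1,2\}.
\]
The class $C_1$ of $001$ occurs where $h_i=1$, and the class $C_2$ of $011$
occurs where $h_i=2$.

\smallskip
\emph{Step 2: both letters are returns to both classes.} By (R1), $1$ is a return
to $C_1$ and $0$ is a return to $C_2$. Suppose that $0$ is not a return to $C_1$,
so that neither $0010$ nor $0100$ occurs. Then $00$ occurs only in the middle of
$110011$, and $010$ only in the middle of $10101$. By Example \ref{ex}, $C_2$ has
the returns $0$, $10$ and $110$, so it cannot have the return $1$. Hence neither
$1101$ nor $1011$ occurs, and $101$ occurs only in the middle of $01010$.
Starting from $010$, we find that the whole of $w$ alternates, a contradiction.
So $0$ is a return to $C_1$, and by symmetry $1$ is a return to $C_2$.

\smallskip
\emph{Step 3: $w$ is periodic.} A run of length $\ell$ in the word $h$ gives a
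return of length $\ell+1$ to the other class. By (H1), all runs of $1$'s in $h$
have the same length, and so do all runs of $2$'s. The sum $q$ of these two
lengths is a period of $h$.

Put $\delta_i=w_{i+q}-w_i$. Any three consecutive terms of $\delta$ sum to zero,
so $\delta$ has period $3$. If $3\mid q$, then $2\delta_i=w_{i+2q}-w_i$ for all
$i$, which forces $\delta=0$. If $3\nmid q$, choose $i$ with $h_{i+1}>h_i$. As
$h_{i+1}-h_i=w_{i+3}-w_i$, we have $w_i=0$, and likewise $w_{i+q}=w_{i+2q}=0$.
Then $\delta$ vanishes on the distinct residues $i$ and $i+q$ modulo $3$, hence
everywhere. So $q$ is a period of $w$.

\smallskip
\emph{Step 4: a class with one return.} Since $00$ occurs with bounded gaps,
there is a largest $j\ge0$ such that $z=11(011)^j$ is a factor. Every occurrence
of $z$ extends to $z0=(110)^{j+1}$, and so begins in a run of $2$'s of $h$. If
two occurrences began in the same run, the factor spanning the two copies of $z0$
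would have period $3$. It would then begin with $(110)^{j+2}$, against the choice
of $j$. So $z$ occurs once per period. By Lemma \ref{marker} it is alone in its
class, which contradicts (H3).
\end{proof}

\begin{lemma}\label{caseII}
In case {\rm(II)} we have $b=1$ and $c=a+1$.
\end{lemma}

\begin{proof}
Cut $w$ into blocks $S=0^a1^b$ and $L=0^c1^b$, and let $u=(u_i)_{i\in\Z}$ be the
resulting recurrent word over $\{S,L\}$.

\smallskip
\emph{Step 1: a class of $u$ with three returns.} Since $0^c$ occurs in $w$ with
bounded gaps, there is a largest $j\ge1$ such that $S^j$ is a factor of $u$. Let
$k$ be the largest integer such that no factor of $u$ of length $k$ has more than
$j$ letters $S$. It exists because $S$ occurs infinitely often, and $k>j$. Let
$E$ be the class of $u$ of length $k$ with exactly $j$ letters $S$.

Some factor of length $k+1$ has more than $j$ letters $S$. By the choice of $k$,
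it has exactly $j+1$ of them, and it begins and ends with $S$. So $S$ is a return
to $E$. Every occurrence of $S^j$ extends to $LS^jL^{k-j}$, so $L$ is a return as
well. Finally, $E$ has a long return. Otherwise $u$ would be a repetition of
$S^jL^{k-j}$ by (R2), and $1^b(0^a1^b)^j$ would occur once per period in $w$,
contrary to Lemma \ref{marker} and (H3).

\smallskip
\emph{Step 2: a fourth return.} Let $y_i=1^bu_i\cdots u_{i+k-1}$ be the factor of
$w$ that starts $b$ letters before the block $u_i$, and let $\pi_i$ be its
position. It has $(k+1)b$ ones. It has $m=ja+(k-j)c$ zeros if $E$ occurs at $i$,
and at least $m+c-a$ zeros otherwise. If the lemma fails, we define a class $C$
of $w$ and a letter $e$ as follows.

\begin{itemize}
\item If $b\ge2$, let $C$ have $m$ zeros and $(k+1)b-1$ ones, and let $e=1$. A
factor in $C$ has more than $kb$ ones, so it contains $k$ consecutive runs of
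zeros, that is, all the zeros of some $y_i$. Then $E$ occurs at $i$, and the
factor is $y_i$ with its first or last letter deleted.
\item If $b=1$ and $c\ge a+2$, let $C$ have $m+1$ zeros and $k+1$ ones, and let
$e=0$. A factor in $C$ contains some $y_i$. As $m+c-a>m+1$, the class $E$ occurs
at $i$, and the factor is $0y_i$ or $y_i0$.
\end{itemize}

Thus the occurrences of $C$ come in adjacent pairs, one pair for each occurrence
$i$ of $E$. The pair is $\pi_i,\pi_i+1$ in the first case and $\pi_i-1,\pi_i$ in
the second. Within a pair, the return is $e$. If $i<i'$ are consecutive
occurrences of $E$, the return between their pairs is $w[\pi_i,\pi_{i'})$ with
one letter $e$ deleted, and $w[\pi_i,\pi_{i'})$ is abelian equivalent to
$u_i\cdots u_{i'-1}$.

Read as binary words, the three returns of Step 1 are pairwise inequivalent,
since $S$ and $L$ have different numbers of zeros and a long return has more ones
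than either. They therefore give three inequivalent returns to $C$, each
containing the letter other than $e$. Together with $e$ this makes four, contrary
to (H).
\end{proof}

\begin{lemma}\label{balanced}
The word $w$ is balanced.
\end{lemma}

\begin{proof}
By Lemmas \ref{runs}--\ref{caseII}, we may assume that $w$ is a concatenation of
the words $0^a1$ and $0^{a+1}1$, where $a\ge1$. Let $\dots<t_0<t_1<\cdots$ be the
positions of the ones.

Suppose that $w$ is not balanced. Then, for some $n,k\ge1$, one factor of length
$n+1$ has at least $k+1$ ones and another has at most $k-1$. Put
$g_i=t_{i+k}-t_i$. The first factor gives $g_i\le n$ for some $i$. The second
gives $g_i\ge n+2$, where $t_i$ is the last one before it. Since the distances
$t_{i+1}-t_i$ take two consecutive values, $|g_{i+1}-g_i|\le1$. So $g$ takes each
of the values $n$, $n+1$ and $n+2$.

Let $C$ be the class of length $n$ with $k$ ones. The factor $w[t_i,t_{i+k})$ has
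length $g_i$ and $k$ ones. It begins with $10$, ends with $0$, and is followed by
$10$. Therefore:
\begin{itemize}
\item if $g_i=n$, then $C$ occurs at $t_i$, $t_i+1$ and $t_i+2$, which gives the
returns $1$ and $0$;
\item if $g_i=n+1$, then $C$ occurs at $t_i$ and $t_i+2$ but not at $t_i+1$,
which gives the return $10$;
\item if $g_i=n+2$, then $C$ occurs neither at $t_i+1$ nor at $t_i+2$, which
gives a return of length at least $3$.
\end{itemize}
These are four abelian returns, contrary to (H).
\end{proof}

\begin{proof}[Proof of Proposition \ref{sufficiency}]
The given word is balanced by Lemma \ref{balanced}. If it were ultimately
periodic, then by recurrence all its factors would occur in its periodic tail,
and the two-sided word $w$ would be periodic. Lemma \ref{periodic} and (H3)
exclude this. So the word is Sturmian by (S1).
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{semi}}

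A class never has more abelian returns than semi-abelian returns. In a Sturmian
word, both numbers therefore lie in $\{2,3\}$ by Proposition \ref{necessity}.
Conversely, if every class has two or three abelian returns, or if every class
has two or three semi-abelian returns, then (H) holds. The word is then Sturmian
by Proposition \ref{sufficiency}. \qed

\medskip

As observed in \cite{PZ}, the alphabet need not be assumed binary when the word
is aperiodic. We recall their argument for completeness.

\begin{corollary}
A recurrent aperiodic word over a finite alphabet is Sturmian if and only if
every factor has two or three abelian returns. The same holds for semi-abelian
returns.
\end{corollary}

\begin{proof}
It suffices to show that either condition forces the word to be binary. Suppose
that a factor containing three distinct letters occurs at $i$ and at $i+n$, where
$n>0$. Sliding along this factor shows that these three letters are returns to
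the class of $w[i,i+n)$. That class then has no long return, so $w$ is periodic
by (R2).
\end{proof}

\end{document}
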